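\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{assumption}{Assumption}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\tPi}{\tilde{\Pi}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\title{Quintic threefolds have at most ten ordinary triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kloosterman and Rams proved that a quintic threefold with a reducible hyperplane section, all of whose singularities are ordinary triple points, has at most $10$ singular points. We give a short proof, which compares two estimates for the Picard number of the Calabi--Yau resolution.

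The same comparison shows that the hypothesis on hyperplane sections can be dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

This note concerns complex quintic threefolds $X\subset\Ps^4$ whose singularities are ordinary triple points. Blowing up these points produces a smooth Calabi--Yau threefold $\tX$, and it is natural to ask how many of them there can be. Our first purpose is to give a short proof of the following result of Kloosterman and Rams \cite[Theorem~1.1]{KR}.

\begin{theorem}\label{thmMain}
Suppose that every singularity of the quintic threefold $X\subset \Ps^4$ is an ordinary triple point, and that $X$ has a reducible hyperplane section. Then the number of singular points of $X$ is at most $10$.
\end{theorem}

The value $10$ is attained by a quintic of van Straten \cite[p.~862]{vS} and by further examples in \cite[Section~7]{KR}.

The proof in \cite{KR} finds a plane on $X$ and estimates the Euler numbers of all quartic surfaces that can be residual to it. It then shows that ten out of eleven triple points would form the Segre configuration, and finally excludes the eleventh point. The last two steps use computer algebra.

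We keep the projection from a plane, but we count divisors. If $X$ has $11$ triple points, then the Euler number of $\tX$ forces its Picard number to be at least $32$. On the other hand, the projection is a K3 fibration on $\tX$, and the components of its fibers span a group of rank at most $14$. The seven triple points off the plane are distributed over the fibers, at most two in each, so one of them is alone in its fiber. That fiber is the union of a cubic surface and a quartic with a triple point, and it shows that the generic fiber has Picard number at most $17$ (Proposition~\ref{prpSeventeen}). Since $14+17<32$, we have a contradiction. The argument needs no classification of quartic surfaces or of configurations of points, no spectral bound and no computer.

When all hyperplane sections are irreducible, the same count can be made with the pencil of hyperplanes through three triple points. This gives a stronger statement.

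\begin{theorem}\label{thmAll}
A quintic threefold in $\Ps^4$ whose singularities are all ordinary triple points has at most $10$ of them.
\end{theorem}

Varchenko's spectral bound \cite{Var} gives $11$ here, see \cite[Lemma~2.6]{KR}. Whether $11$ occurs was left open in \cite{KR} and is listed as open by Grzelakowski \cite{Grz}; we know of no earlier answer.

Several ingredients are borrowed. The lower bound for the Picard number is equivalent to \cite[Corollary~2.4]{KR}, and the facts on hyperplane sections are essentially contained in \cite[Proposition~3.1]{KR}. We prove both again, the latter with the help of the polar argument of Endra\ss, Persson and Stevens \cite[Section~3]{EPS}. The upper bound rests on the familiar count of Shioda--Tate type, which is applied to K3 fibrations in \cite{CFS,DHNT}, for instance. Kaloghiros \cite{Kal} used the projection from a plane in a similar way to bound the defect of quartic threefolds.

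The note is arranged as follows. Section~\ref{secInv} contains the two general estimates for the Picard number, and Section~\ref{secBas} deals with hyperplane sections. In Section~\ref{secPlane} we set up the fibration defined by a plane on $X$, and in Section~\ref{secProof} we deduce Theorem~\ref{thmMain}. The one fiber that needs attention is examined in Section~\ref{secFib}. Section~\ref{secIrr}, which is not needed for Theorem~\ref{thmMain}, contains the proof of Theorem~\ref{thmAll}.

\section{Invariants of the resolution}\label{secInv}

The following assumption is in force throughout.

\begin{assumption}{\bf [A0]}
The singular locus of the quintic $X=V(F)\subset\Ps^4_{\C}$ consists of $t$ points $P_1,\dots,P_t$. At each of them the initial form of $F$ is a cubic form that defines a smooth surface in $\Ps^3$.
\end{assumption}

Let $Y\to\Ps^4$ be the blow-up of $P_1,\dots,P_t$, with exceptional divisors $\E_i$, and let $H$ be the pull-back of the hyperplane class. A tilde denotes the strict transform in $Y$. The threefold $\tX$ is smooth, and $E_i:=\tX\cap\E_i$ is a smooth cubic surface. We write $\rho(V):=\rank\Pic(V)$ for any variety $V$.

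\begin{proposition}\label{prpLower}
The canonical class of $\tX$ is trivial, and $\rho(\tX)\geq 12t-100$.
\end{proposition}

\begin{proof}
We have $\tX\sim 5H-3\sum\E_i=-K_Y$. As $Y$ is rational, this gives $K_{\tX}=0$ and $h^1(\cO_{\tX})=h^2(\cO_{\tX})=0$. Hence $\rho(\tX)=h^{1,1}(\tX)$, and the Euler number is $\chi(\tX)=2(h^{1,1}(\tX)-h^{2,1}(\tX))\le 2\rho(\tX)$.

The Euler number of a quintic threefold with isolated singularities is $-200$ plus the sum of the Milnor numbers \cite[Corollary~5.4.4]{Dim}. Each $P_i$ has Milnor number $16$ and is replaced by a surface of Euler number $9$. Thus $\chi(\tX)=-200+24t$.
\end{proof}

Our upper bounds come from the next, standard, lemma.

\begin{lemma}\label{lemST}
Let $V$ be a smooth variety and $\pi\colon V\to\Ps^1$ a surjective morphism with generic fiber $V_\eta$. If $\pi^{-1}(v)$ has $m_v$ irreducible components, then
\[
\rho(V)\le \rho(V_\eta)+1+\sum_{v\in\Ps^1}(m_v-1).
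\]
\end{lemma}

\begin{proof}
The restriction $\Pic(V)\to\Pic(V_\eta)$ is onto, and its kernel is generated by the components of the fibers. Modulo the class of a fiber, the components of each $\pi^{-1}(v)$ satisfy a non-trivial linear relation.
\end{proof}

Recall also that if $S$ is a smooth projective geometrically connected surface with $h^1(\cO_S)=0$ over a field of characteristic zero, then $\rho(S)\le h^{1,1}(S)$, and numerically trivial line bundles on $S$ are torsion.

\section{Basic properties of hyperplane sections}\label{secBas}

A smooth cubic surface contains no plane. Therefore, if a hyperplane $W$ passes through $P_i$, then $X\cap W$ has multiplicity \emph{exactly} three at $P_i$. We use this repeatedly.

\begin{proposition}\label{prpBasic}
Let $W\subset\Ps^4$ be a hyperplane.
\begin{enumerate}
\item\label{bLine} A line contains at most two triple points of $X$, and $W$ contains at most six.
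\item\label{bFactor} If $F|_W=gh$ with $g,h$ of positive degrees $a,b$, then $g$ and $h$ are coprime and have exactly $ab$ common zeros among the $P_i$. In particular, $X\cap W$ is reduced, and a plane on $X$ contains exactly four triple points.
\item\label{bComp} The surface $X\cap W$ has at most four components. If it has more than two, then $W$ contains six triple points.
\item\label{bPlane} If $X\cap W$ is reducible, then it contains a plane.
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{bLine}): The partial derivatives of $F$ are quartics that vanish to order two at the $P_i$ and have no other common zero. They would all vanish on a line through three of the $P_i$, which is impossible. Two general linear combinations of them cut $X\cap W$ in a finite scheme of length $80$, to which each $P_i\in W$ contributes at least $3\cdot2\cdot2=12$. So there are at most six such points.

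(\ref{bFactor}): We follow the count in \cite{KR}. Write $W=V(x_0)$ and $F=x_0f+gh$. The scheme $Z:=V(x_0,f,g,h)$ is supported on $\sing(X)\cap V(x_0,g,h)$, and contains every point of this set. Thus $Z$ is finite of length $4ab$, and $g,h$ are coprime. At a point $P_i\in Z$ the initial form of $F$ is $x_0\bar f+\bar g\bar h$, where $\bar f$ is the quadratic part of $f$, and the initial forms $\bar g,\bar h$ have degrees $1$ and $2$ in some order. A common zero of $x_0,\bar f,\bar g,\bar h$ in $\Ps^3$ would be a singular point of $E_i$. Hence there is none, and $Z$ has length $1\cdot2\cdot1\cdot2=4$ at $P_i$. So $Z$ has $ab$ points. For the last claim take $a=1$, and note that a triple point on the plane also lies on the residual quartic.

(\ref{bComp}): If there are more than two components, then $F|_W$ has a factor of degree two, and (\ref{bFactor}) gives six triple points. Five components would be five planes. Each of them contains four triple points, and each triple point lies on at most three of them, contradicting $5\cdot4>6\cdot3$.

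(\ref{bPlane}): Otherwise $X\cap W$ is the union of an irreducible quadric and an irreducible cubic. Each of the six points given by (\ref{bFactor}) is singular on one of the two. The quadric has at most one singular point, so the cubic has five, no three of them collinear. No four are coplanar either, since their plane would contain six lines of the cubic. We may therefore take them to be the coordinate points of $W$ and $(1:1:1:1)$. Then the cubic is $\sum_i a_i\prod_{j\neq i}y_j$ with $\sum_{i\neq j}a_i=0$ for every $j$. This forces all $a_i$ to vanish, a contradiction.
\end{proof}

\section{Quintics containing a plane}\label{secPlane}

In this section and in Section~\ref{secFib} we add the following assumption.

\begin{assumption}{\bf [A1]}
There is a plane $\Pi\subset X$, and the triple points on it are $P_1,\dots,P_4$.
\end{assumption}

For a hyperplane $W\supset\Pi$ write $X\cap W=\Pi\cup Q_W$. The quartic $Q_W$ has multiplicity two at $P_1,\dots,P_4$, and multiplicity three at the other triple points of $X$ in $W$.

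These hyperplanes define a pencil in $|H-\E_1-\dots-\E_4|$ with base scheme $\tPi$. On $\tX$ the base scheme is a Cartier divisor. Removing it, we obtain a morphism $\pi\colon\tX\to\Ps^1$ with fibers
\begin{equation}\label{eqFiber}
\Phi_W=\tQ_W+\sum_{P_j\in W\setminus\Pi}E_j .
\end{equation}
A general fiber is smooth, and it is an anticanonical divisor on the blow-up $\tW$ of $W$ in $P_1,\dots,P_4$. So it is a K3 surface.

\begin{notation}
We denote by $r:=\rho(\tX_\eta)$ the Picard number of the generic fiber of $\pi$, so that $r\le20$. We denote by $s$ the number of hyperplanes $W\supset\Pi$ that contain exactly one triple point off $\Pi$.
\end{notation}

\begin{proposition}\label{prpCount}
We have $s\equiv t \pmod 2$ and $10t\le 93+r-s$.
\end{proposition}

\begin{proof}
Let $k_W$ be the number of triple points in $W\setminus\Pi$. Then $\sum_W k_W=t-4$, and $k_W\le2$ by Proposition~\ref{prpBasic}.\ref{bLine}. This gives the congruence.

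By Proposition~\ref{prpBasic}.\ref{bComp}, the quartic $Q_W$ is irreducible if $k_W\le1$, and has at most three components if $k_W=2$. So for $k_W=0,1,2$ the fiber \eqref{eqFiber} has at most $1,2,5$ components, respectively. Hence $\sum(m_v-1)\le2(t-4)-s$, and Proposition~\ref{prpLower} and Lemma~\ref{lemST} yield
\[
12t-100\le\rho(\tX)\le r+1+2(t-4)-s. \qedhere
\]
\end{proof}

The only other fact we need is the following one, which is proved in Section~\ref{secFib}.

\begin{proposition}\label{prpSeventeen}
If $s\geq1$, then $r\le17$.
\end{proposition}

\section{Proof of Theorem~\ref{thmMain}}\label{secProof}

By Proposition~\ref{prpBasic}.\ref{bPlane} and~\ref{prpBasic}.\ref{bFactor} we may assume [A1]. We apply Proposition~\ref{prpCount}. If $s=0$, then $t$ is even and $10t\le93+20=113$. If $s\geq1$, then Proposition~\ref{prpSeventeen} gives $10t\le93+17-1=109$. In both cases $t\le10$. \qed

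\section{A special fiber of the map $\pi$}\label{secFib}

Here we prove Proposition~\ref{prpSeventeen}. Fix a hyperplane $W\supset\Pi$ whose triple points are exactly $P_1,\dots,P_5$. The quartic $Q:=Q_W$ is irreducible by Proposition~\ref{prpBasic}.\ref{bComp}, and the corresponding fiber is $\Phi=\tQ+E_5$. Let $N^1(\tQ)$ be the quotient of $\Pic(\tQ)\otimes\Q$ by numerical equivalence. We do not assume that $\tQ$ is smooth, or even normal.

No three of $P_1,\dots,P_4$ are collinear. Hence the conics through these four points are smooth at each of them, and define a conic bundle $\tPi\to\Ps^1$. The divisor cut on $\tPi$ by $\tQ$ has class $4H-2(\E_1+\dots+\E_4)$, which is twice the class of a fiber. Therefore
\begin{equation}\label{eqConics}
\tQ\cap\tPi=C_1+C_2
\end{equation}
for two fibers $C_1,C_2$ of the conic bundle, which may coincide.

\begin{lemma}\label{lemMonoid}
We have $\dim N^1(\tQ)\le13$. If $C_1=C_2$, then $\dim N^1(\tQ)\le11$.
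\end{lemma}

\begin{proof}
Choose coordinates on $W$ with $P_5=(1:0:0:0)$ and $\Pi=V(y_0)$. Then
\[
Q=V(y_0c+q_1q_2),\qquad c,q_1,q_2\in\C[y_1,y_2,y_3],
\]
where $q_j$ defines the conic corresponding to $C_j$. The cubic $c$ is coprime to $q_1q_2$ because $Q$ is irreducible, and it vanishes at $P_1,\dots,P_4$ because $Q$ is singular there. So on $\Pi$ we have intersection cycles
\[
V(c)\cdot V(q_j)=P_1+\dots+P_4+R_j,\qquad R_j\geq0,\quad\deg R_j=2 .
\]

The projection from $P_5$ is a birational morphism $\varphi\colon\tQ\to\Pi$. Let $n$ be the number of irreducible curves that it contracts. These curves are the strict transforms of the lines joining $P_5$ to the points of $V(c,q_1q_2)\subset\Pi$, and the components of the conics $\tQ\cap\E_i$ for $i\le4$.

The conic $\tQ\cap\E_i$ is given by $y_0\bar c+\bar q_1\bar q_2$, where the bars denote linear parts at $P_i$, and $\bar q_1,\bar q_2\neq0$. It is irreducible unless $\bar c$ is a multiple (possibly zero) of some $\bar q_j$, and in that case $P_i$ occurs in $R_j$. Thus there are two contracted curves over each of $P_1,\dots,P_4$, and at most one further curve for each point in the support of $R_1+R_2$:
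\[
n\le 8+\#\supp(R_1+R_2).
\]
So $n\le12$, and $n\le10$ if $C_1=C_2$.

It remains to see that $\dim N^1(\tQ)\le n+1$. Let $\nu\colon\hat Q\to\tQ$ be a resolution, and let $M$ have degree zero on the $n$ contracted curves. Then $\nu^*M$ is orthogonal to all exceptional curves of the birational morphism of smooth surfaces $\varphi\circ\nu\colon\hat Q\to\Pi$. Hence $M$ is numerically a multiple of $\varphi^*\cO_\Pi(1)$.
\end{proof}

\begin{lemma}\label{lemTwelve}
The image of $\Pic(\tX)\otimes\Q\to N^1(\tQ)$ has dimension at most $12$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemMonoid} it suffices to show that the map is not onto when $C_1\neq C_2$. In that case $C_1$ and $C_2$ are disjoint. Their sum \eqref{eqConics} is a Cartier divisor on $\tQ$, so $C_1$ is one as well. The line bundle $\cO_{\tQ}(C_1)$ has degree $0$ on $C_2$. Since $K_{\tX}=0$, its degree on $C_1$ is $\tPi\cdot C_1=K_{\tPi}\cdot C_1=-2$. But a line bundle on $\tX$ has the same degree on $C_1$ and $C_2$, because these curves are linearly equivalent on $\tPi$.
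\end{proof}

\begin{proof}[Proof of Proposition~\ref{prpSeventeen}]
Let $N\subset\Pic(\tX)\otimes\Q$ be the subspace of classes that are numerically trivial on both $\tQ$ and $E_5$. By Lemma~\ref{lemTwelve}, triviality on $\tQ$ imposes at most $12$ linear conditions. It also forces degree zero on the curve $\tQ\cap E_5$. As $\rho(E_5)=7$, triviality on $E_5$ imposes at most $6$ further conditions. So $N$ has codimension at most $18$.

For $M\in N$ and an ample class $A$ we have $M\cdot A\cdot\Phi=M^2\cdot\Phi=0$. By the Hodge index theorem, $M$ is numerically trivial on the K3 surface $\tX_\eta$. Thus $N$ lies in the kernel of the surjection
\[
\Pic(\tX)\otimes\Q\longrightarrow\Pic(\tX_\eta)\otimes\Q .
\]
The class of $E_5$ lies in this kernel too, but not in $N$, since $E_5|_{E_5}=K_{E_5}$. Hence the kernel has codimension at most $17$.
\end{proof}

\section{Quintics with irreducible hyperplane sections}\label{secIrr}

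In this section we prove Theorem~\ref{thmAll}. In view of Theorem~\ref{thmMain} we may make the following assumption.

\begin{assumption}{\bf [A2]}
Every hyperplane section of $X$ is irreducible, and $t\geq3$.
\end{assumption}

The plane $\Lambda:=\langle P_1,P_2,P_3\rangle$ is then not contained in $X$. A line through two triple points lies on $X$, so $\Lambda$ contains no fourth triple point: otherwise the quintic curve $X\cap\Lambda$ would contain six lines. The hyperplanes $W\supset\Lambda$ define a pencil in $|H-\E_1-\E_2-\E_3|$. On $\tX$ its base scheme is the curve $B:=\tX\cap\tilde\Lambda$, and its members are
\begin{equation}\label{eqMember}
S_W=\widetilde{X\cap W}+\sum_{P_j\in W\setminus\Lambda}E_j .
\end{equation}
The curve $B$ contains the strict transforms $L_1,L_2,L_3$ of the sides of the triangle $P_1P_2P_3$, and these are disjoint.

The invariants in the next lemma are those of a quintic surface with three ordinary triple points, which is a K3 surface blown up four times \cite[Section~1]{EPS}.

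\begin{lemma}\label{lemThree}
For general $W\supset\Lambda$ the surface $S:=S_W$ is smooth, with $h^1(\cO_S)=0$ and $h^{1,1}(S)=24$. The curves $L_1,L_2,L_3$ are $(-1)$-curves on $S$.
\end{lemma}

\begin{proof}
By Bertini's theorem $S$ is smooth away from $B$. It is also smooth at the smooth points of the scheme $B$, which is a Cartier divisor on $S$. On $\tilde\Lambda$ we have $B=L_1+L_2+L_3+C$ with $C\in|2H-\E_1-\E_2-\E_3|$. Thus $C$ is the pull-back of a line under the contraction $\tilde\Lambda\to\Ps^2$ of the $L_k$, and $B$ is smooth away from the $L_k$.

Now let $L=L_k$. We have $N_{L/Y}\cong\cO_L(-1)^{3}$ and $\tX\cdot L=\tW\cdot L=-1$. So the differentials along $L$ of the equations of $\tX$ and $\tW$ are sections of $N_{L/Y}^\vee(-1)\cong\cO_L^{3}$, that is, constant vectors. The first is non-zero, and the second runs through a two-dimensional space as $W$ varies. For general $W$ they are independent, so $S=\tX\cap\tW$ is smooth along $L$.

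Adjunction on $\tW$ gives $K_S=(H-\E_1-\E_2-\E_3)|_S$. Hence $K_S\cdot L_k=-1$ and $K_S^2=5-3\cdot3=-4$. Three non-collinear points impose independent conditions on the planes in $W$, so the sequence
\[
0\longrightarrow K_{\tW}\longrightarrow \cO_{\tW}(H-\E_1-\E_2-\E_3)\longrightarrow K_S\longrightarrow0
\]
yields $h^0(K_S)=1$ and $h^1(K_S)=0$. By Noether's formula the Euler number of $S$ is $28$, whence $h^{1,1}(S)=24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAll}]
The pencil defines a surjective morphism from $V:=\tX\setminus B$ to $\Ps^1$, and $\Pic(V)=\Pic(\tX)$ because $B$ is a curve. By [A2] and \eqref{eqMember} we have $\sum(m_v-1)=t-3$.

The generic fiber $V_\eta$ is the complement of $B$ in the generic member $S_\eta$ of the pencil. So $\Pic(V_\eta)$ is the quotient of $\Pic(S_\eta)$ by a subgroup that contains $L_1,L_2,L_3$. By Lemma~\ref{lemThree} these three classes are independent and $\rho(S_\eta)\le24$. Hence $\rho(V_\eta)\le21$. Proposition~\ref{prpLower} and Lemma~\ref{lemST} now give
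\[
12t-100\le\rho(\tX)\le21+1+(t-3).
\]
Thus $11t\le119$, and $t\le10$.
\end{proof}

\end{document}
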